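# Collective Rate Theory of Vibrational Polariton Chemistry with Rigorous Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermal rate constant of $N$ reactive molecules under vibrational strong coupling (VSC). For the four-state activation mechanism with Markovian relaxation, the cavity contribution equals the rate at which a reactant absorbs thermal photons. The formula covers any Rabi splitting, cavity lifetime, set of modes and dipole orientations, and its relative error is proved to be bounded by a single-molecule parameter. The total cavity-induced rate saturates with $N$ instead of growing as $N^2$. We then drop the kinetic scheme and bound the change of the exact quantum rate constant for the Pauli–Fierz Hamiltonian with all molecules anharmonic. The bound is explicit and falls as $1/N$ at fixed Rabi splitting.

---

Ground-state reactions have been reported to slow down or speed up inside infrared Fabry–Pérot cavities [1]. A theory of these observations has to address (1) the resonance at normal incidence, (2) the dependence on the number of molecules $N$, (3) the absence of optical pumping, and (4) the random orientation of the dipoles. Ying, Taylor and Huo [2] proposed that the cavity accelerates vibrational activation of the reactant. They obtained a cavity-induced rate constant proportional to $N$ by assuming that the golden-rule amplitudes of different molecules add coherently. They noted that this assumption was untested and gives no collective effect for isotropic dipoles.

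For one molecule, the activation mechanism is supported by exact simulations and by analytic expressions for lossy and lossless cavities [3–5]. For many molecules, the evidence indicates that the effect is diluted. That evidence comes from a classical theory of one reactive molecule among harmonic spectators [6], and from few-molecule and mean-field quantum simulations [7]. Recent work treats one molecule in a general harmonic environment [8], bounds rate changes within the golden rule [9], and proposes a dispersion mechanism whose collective limit is left open [10]. We know of no earlier quantum rate expression for $N$ reactive molecules with a proved error, nor of a bound on the exact quantum rate at finite $N$. We give both.

With $\hbar=1$, the Hamiltonian is

$$
H=\sum_{j=1}^N H_j+\frac12\sum_m\Big[p_m^2+\Big(\omega_mq_m+\sum_j\lambda_{jm}\mu_j(R_j)\Big)^2\Big]+H_{\rm loss}.\tag{1}
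$$

Here $H_j=-\frac12\nabla_j^2+V_j(R_j)$ describes molecule $j$ and its phonon bath in mass-weighted coordinates, and $\mu_j$ is its dipole. The real numbers $\lambda_{jm}$ contain the orientations and the profiles of the finitely many modes $m$. The term $H_{\rm loss}$ couples each $q_m$ to a harmonic bath.

We first adopt the mechanism of Ref. [2] for a symmetric double well,

$$
|L\rangle\overset{k_1}{\rightleftharpoons}|L'\rangle\overset{k_2}{\rightleftharpoons}|R'\rangle\overset{k_3}{\rightleftharpoons}|R\rangle ,\tag{2}
$$

where primes mark states excited by $\omega_0$. Let $x=e^{-\beta\omega_0}$ and $n=x/(1-x)$. The equilibrium population of $|L\rangle$ is $p=1/[2(1+x)]$, and it exceeds that of $|L'\rangle$ by $z=p(1-x)$. With $\sigma_j=|L\rangle\langle L'|_j$, the rotating-wave Hamiltonian is

$$
H_{\rm r}=\sum_j\delta_j\sigma_j^\dagger\sigma_j+\sum_{mm'}\Delta_{mm'}a_m^\dagger a_{m'}+\sum_{jm}g_{jm}(\sigma_j^\dagger a_m+a_m^\dagger\sigma_j).\tag{3}
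$$

Frequencies are measured from $\omega_0$, and all coefficients are real. Off-diagonal elements of $\Delta$ allow some modes to be solvent vibrations.

Relaxation is Markovian. Mode $m$ relaxes to the occupation $n$ at the rate $\kappa_m$, and $\sigma_j$ decays at the rate $\Gamma$ (Supplemental Material, Sec. I). We keep every excitation manifold and treat $g_{jm}$ to all orders.

The rate constant $k$ is defined by the relaxation time of the total product population,

$$
\frac1{2k}=\int_0^\infty\!dt\,\frac{\langle f f(t)\rangle}{\langle f^2\rangle},\qquad f=\sum_j\big(h_j-\tfrac12\big),\tag{4}
$$

where $h_j$ projects molecule $j$ on the product side. Outside the cavity $k=k_0=K(k_1)$, with

$$
\frac1{K(k_1)}=\frac1{(1+x)k_1}+\frac{1+x}{xk_2}+\frac1{(1+x)xk_3}.\tag{5}
$$

Let $\mathsf H$ be the symmetric matrix with entries $\mathsf H_{jj}=\delta_j$, $\mathsf H_{mm'}=\Delta_{mm'}$ and $\mathsf H_{jm}=\sqrt z\,g_{jm}$. Let $\Lambda$ be diagonal, with entries $\Gamma$ for molecules and $\kappa_m/2$ for modes. Our first result, proved in Sec. III, is

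$$
\frac1k=\frac1{k_0}-(1+\theta)\frac{k_{\rm VSC}}{(1+x)k_1^2},\qquad|\theta|\le3\varepsilon ,\tag{6}
$$

$$
k_{\rm VSC}=\frac{n(n+1)}{Np}\,\mathcal G,\qquad
\mathcal G=\int\frac{d\omega}{2\pi}\sum_{jm}2\Gamma\kappa_m\Big|\big[(\omega-\mathsf H+i\Lambda)^{-1}\big]_{mj}\Big|^2 .\tag{7}
$$

The error parameter is

$$
\varepsilon=\frac{4g^2\tau_c\,n}{k_1},\qquad g^2=\max_j\sum_mg_{jm}^2,\qquad\tau_c=\max_m\kappa_m^{-1}.\tag{8}
$$

It contains the coupling of one molecule only, however large the Rabi splitting is.

The quantity $\mathcal G$ has the form of a Landauer transmission integral [11]. Its integrand is the probability that a photon entering through a loss channel is absorbed by a reactant, summed over channels. When activation is rate limiting and $x,\varepsilon\ll1$, Eq. (6) gives $k\approx k_0+k_{\rm VSC}$. The additivity assumed in Ref. [2] is therefore a consequence of the model.

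**Resonant Effect.** Take one mode with detuning $\Delta=\omega_c-\omega_0$, and $\delta_j=0$. Define $\bar g^2=N^{-1}\sum_jg_j^2$, the Rabi splitting $\Omega_R=2\bar g\sqrt{zN}$, and $\bar\Gamma=\Gamma+1/(2\tau_c)$. Equation (7) becomes (Sec. IV)

$$
k_{\rm VSC}=\frac{2n\bar g^2\,\bar\Gamma}{\Delta^2+W^2},\qquad W=\bar\Gamma\sqrt{1+\frac{\Omega_R^2\tau_c}{2\Gamma}} .\tag{9}
$$

The profile peaks at $\omega_c=\omega_0$, and collective coupling lowers and broadens the peak. For $\Gamma\tau_c\ll1$ and $\Omega_R^2\tau_c\ll\Gamma$, it reduces to the near-resonant expression of Ref. [2] divided by $N$.

In a planar cavity, modes with different in-plane momenta couple to orthogonal collective vibrations, so their contributions add. Suppose that $\Omega_R$, $\tau_c$ and the two-dimensional mode density are constant above the cutoff $\omega_c$. Integrating Eq. (9) then gives $k_{\rm VSC}\propto\pi/2+\arctan[(\omega_0-\omega_c)/W]$. Under these conditions normal incidence marks a threshold rather than a peak. Mode-dependent lifetimes [5] can reshape the profile and are covered by Eq. (7).

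**Collective Effect.** At resonance, Eq. (9) is equivalent to three resistances in series,

$$
\frac1{\mathcal G}=\tau_c+\frac{2\Gamma+\tau_c^{-1}}{\Omega_R^2}+\frac1{2\Gamma}.\tag{10}
$$

A photon must enter the cavity, pass to the bright state, and dephase into local excitations. Only the middle step becomes faster with $N$. Orientation enters through $\bar g^2$ alone, so isotropic dipoles simply multiply $\bar g^2$ by $1/3$.

It matters that all molecules react. Replacing $N-1$ of them by harmonic spectators of the same linewidth overestimates $k_{\rm VSC}$ by the factor $2+4\Gamma\tau_c$ at large $\Omega_R$ (Sec. IV). The spectator picture counts a quantum taken from another reactant as an activation, although the exchange leaves the number of activated reactants unchanged.

**High $\tau_c$ Limit.** Equation (10) stays finite for every lifetime without an added broadening function. Its minimum gives a turnover at

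$$
\tau_c=1/\Omega_R,\qquad \mathcal G=2\Gamma\,\Omega_R^2/(\Omega_R+2\Gamma)^2 .
$$

For longer lifetimes the effect falls, eventually as $1/\tau_c$. This replaces the sigmoid of Ref. [2] and is the collective counterpart of the single-molecule turnover in Refs. [4,5].

**Reaction Rate.** Equation (6) is informative when $\varepsilon\ll1$. For every $\varepsilon$, Sec. II proves that

$$
k_0\le k\le K(k_1+k_{\max}),\qquad k_{\max}=\frac{n(n+1)}{Np}\min\Big\{\sum_m\kappa_m,\ \sum_m\frac{\Omega_m^2}{2\Gamma+\kappa_m}\Big\},\tag{11}
$$

where $\Omega_m^2=4z\sum_jg_{jm}^2$. Since $dK/dk_1\le1+x$, the forward rate $\mathcal R=Nk/2$ obeys

$$
0\le\mathcal R-\mathcal R_0\le(1+x)^2\,n(n+1)\sum_m\kappa_m .\tag{12}
$$

For $x\ll1$ the right side is the flux of thermal photons into the modes. It contains neither $N$ nor the coupling. This excludes the $N^2$ law of Ref. [2] within the kinetic model.

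**Beyond the Kinetic Scheme.** One may ask whether a collective effect survives in counter-rotating terms, dipole self-energy, bath memory or higher vibrational levels. We therefore return to Eq. (1). The exact rate constant of molecule 1 is the plateau value of the flux–side function [12]

$$
k(t)=\frac1Q\frac{d}{dt}{\rm Tr}\big[e^{-\beta H/2}(1-h)e^{-\beta H/2}h(t)\big],\qquad Q={\rm Tr}\big[e^{-\beta H}(1-h)\big],\tag{13}
$$

where $h(R_1)$ is the indicator of the product region. Let $k_0(t)$ be the same function for $H_1$ alone.

We assume that the potentials are continuous, bounded below and confining, with finite partition functions at all temperatures. We also assume $|\nabla\mu_j|\le\mu'$ for all $j$, and $|\mu_1|\le\mu_{\max}$. Our second result, proved in Secs. V and VI, is that whenever $\beta g_*\le1/5$,

$$
|k(t)-k_0(t)|\le\frac{4t}{\beta}\,g_*^2\,(t+2\beta)^2\,k^\ddagger\qquad\text{for all }t\ge0 .\tag{14}
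$$

Here

$$
g_*^2=\lambda_1^2\mu_{\max}^2\Big(\frac1\beta+\frac{\beta\Omega^2}{12}\Big),\qquad
k^\ddagger=\frac{2\,{\rm Tr}[e^{-\beta H_1/2}(1-h)e^{-\beta H_1/2}h]}{\beta\,{\rm Tr}[e^{-\beta H_1}(1-h)]},\tag{15}
$$

with $\lambda_1^2=\sum_m\lambda_{1m}^2$ and $\Omega^2=\max_m\omega_m^2+\|\lambda\|^2\mu'^2$. The norm $\|\lambda\|$ is the largest singular value of the coupling matrix. For harmonic molecules in one mode, $\|\lambda\|\mu'$ is the Rabi splitting.

The scale $k^\ddagger$ is a static property of the bare molecule. It equals the transition-state rate for a flat barrier, although it can be much larger than $k_0$ under deep tunneling. The bound thus carries an activation factor and remains useful for slow reactions.

For a fixed set of modes, fixed Rabi splitting and comparable couplings, $g_*^2\propto1/N$. The change of the exact rate at any fixed plateau time therefore vanishes at least as fast as $1/N$, whatever its sign.

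"Molecule 1" may also be a cluster with arbitrary internal forces. Taking it to be the dispersion-coupled pair of Ref. [10], with the pair's dipole saturated at some finite amplitude, shows that the rate change from that mechanism also vanishes in the collective limit.

For orders of magnitude, take the single-mode parameters of Ref. [2]: $\omega_0=1190\ {\rm cm^{-1}}$, $\Omega_R=150\ {\rm cm^{-1}}$, $\tau_c=100$ fs, $k_1\approx2.3\times10^{-6}\ {\rm fs^{-1}}$, 300 K and aligned dipoles. Then $\varepsilon\approx2\times10^2/N$. Now let $\mu_{\max}$ be ten transition dipoles, and let $N=10^{12}$ molecules produce this splitting. The right side of Eq. (14) is about $5\times10^{-6}k^\ddagger$ at $t=1$ ps and $4\times10^{-3}k^\ddagger$ at 10 ps. At $N\sim10^6$, Eq. (14) is too weak to be useful, while the error in Eq. (6) is still below $10^{-3}$.

In summary, the activation mechanism leads to the resonant, saturating rate of Eq. (7), and the full Hamiltonian admits no change of a molecule's rate constant at a fixed plateau time that survives $N\to\infty$ at fixed Rabi splitting. These results do not explain the reported experiments. They point to ingredients outside our assumptions, such as interactions extending through the liquid, a number of coupled modes comparable to $N$, or departure from thermal equilibrium.

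**References**

1. A. Thomas *et al.*, Angew. Chem. Int. Ed. **55**, 11462 (2016); J. Lather *et al.*, *ibid.* **58**, 10635 (2019).
2. W. Ying, M. A. D. Taylor and P. Huo, arXiv:2305.05005 (2023). Our comparisons refer to this preprint. For their later treatment of the resonance, see Nanophotonics **13**, 2601 (2024).
3. L. P. Lindoy, A. Mandal and D. R. Reichman, Nat. Commun. **14**, 2733 (2023).
4. W. Ying and P. Huo, J. Chem. Phys. **159**, 084104 (2023).
5. W. Ying and P. Huo, Commun. Mater. **5**, 110 (2024).
6. M. Du, Y. R. Poh and J. Yuen-Zhou, arXiv:2211.05820.
7. L. P. Lindoy, A. Mandal and D. R. Reichman, Nanophotonics **13**, 2617 (2024).
8. J. Vinther, L. A. Cunha and J. Flick, arXiv:2610.04817.
9. K. Ohata *et al.*, arXiv:2610.29404.
10. M. R. Fiechter and J. O. Richardson, arXiv:2606.31932.
11. C. Caroli *et al.*, J. Phys. C **4**, 916 (1971).
12. W. H. Miller, S. D. Schwartz and J. W. Tromp, J. Chem. Phys. **79**, 4889 (1983).
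13. T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).
14. T. E. Li, A. Nitzan and J. E. Subotnik, J. Chem. Phys. **152**, 234107 (2020).
15. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge, 1989).
16. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
17. R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IX.3.

---

# Supplemental Material

## I. Details of the Kinetic Model

Each molecule has Lindblad jumps with the following rates:

- $k_1$ for $L\to L'$ and $k_1/x$ for the reverse;
- $k_2$ in both directions between $L'$ and $R'$;
- $k_3$ for $R'\to R$ and $xk_3$ for the reverse.

Pure dephasing of $L'$ adds $\gamma_\phi\ge0$ to the decay of $\sigma_j$, so

$$
2\Gamma=k_1+k_1/x+k_2+2\gamma_\phi\ge k_1(1+x)/x .\tag{S1}
$$

Mode $m$ has jump operators $\sqrt{\kappa_m(n+1)}\,a_m$ and $\sqrt{\kappa_mn}\,a_m^\dagger$. Using one occupation $n$ for all modes is the flat-spectrum approximation, and it is part of the model.

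Observables evolve with the generator $\mathcal A-D$, where $\mathcal A=i[H_{\rm r},\cdot\,]$ and $-D$ is the sum of the local dissipators. The stationary state $\rho$ is the product of molecular populations $(p,xp,xp,p)$ and thermal modes. It commutes with $H_{\rm r}$, which conserves the number of quanta and each product-state projector.

In the inner product $\langle X,Y\rangle={\rm Re\,Tr}\,\rho X^\dagger Y$, the operator $\mathcal A$ is therefore antisymmetric. By detailed balance $D$ is symmetric, and it is positive with a gap on operators of zero mean. For such operators write $\|X\|_{\pm}^2=\langle X,D^{\pm1}X\rangle$. Equation (4) becomes

$$
1/k=8I/N,\qquad I=\langle f,(D-\mathcal A)^{-1}f\rangle .\tag{S2}
$$

For a diagonal one-molecule operator $\phi$,

$$
\|\phi\|_+^2=pk_1(\phi_{L'}-\phi_L)^2+xpk_2(\phi_{R'}-\phi_{L'})^2+xpk_3(\phi_R-\phi_{R'})^2 .\tag{S3}
$$

Without the cavity, $I=I_0=N\max_\phi[2\langle h-\frac12,\phi\rangle-\|\phi\|_+^2]$. The three differences at the maximum are $1/(2k_1)$, $1/(4xpk_2)$ and $1/(2xk_3)$, which gives Eq. (5).

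Put $b_j=\sigma_j/\sqrt z$, so that $\langle b_j^\dagger b_j\rangle=n$ and $\langle b_jb_j^\dagger\rangle=n+1$. Let $c_\alpha$ run over all $b_j$ and $a_m$. For a Hermitian matrix $\mathsf M$, define

$$
\mathcal Y[\mathsf M]=\sum_{\alpha\ne\alpha'}\mathsf M_{\alpha\alpha'}c_\alpha^\dagger c_{\alpha'}+\sum_m\mathsf M_{mm}(a_m^\dagger a_m-n).
$$

The operators in this sum are orthogonal eigenoperators of $D$. Each has squared norm $w=n(n+1)=np/z$. Hence

$$
D\mathcal Y[\mathsf M]=\mathcal Y[\{\Lambda,\mathsf M\}],\qquad
\langle\mathcal Y[\mathsf M],\mathcal Y[\mathsf M']\rangle=w\Big({\rm Tr}\,\mathsf{MM}'-\sum_j\mathsf M_{jj}\mathsf M'_{jj}\Big).\tag{S4}
$$

Let $\Phi=\sum_j\phi_j$, where $\phi$ has zero mean and $d=\phi_{L'}-\phi_L$. Only the part $d\sum_j\sigma_j^\dagger\sigma_j$ of $\Phi$ fails to commute with $H_{\rm r}$. With $\mathsf P$ the projector on the molecular indices,

$$
\mathcal A\Phi=d\,\mathcal Y\big[i[\mathsf H,\mathsf P]\big].\tag{S5}
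$$

## II. Derivation of Eq. (11)

We use two resolvent estimates familiar from nonreversible Markov processes [13]. If $y=(D-\mathcal A)^{-1}r$, then $\|y\|_+^2=\langle y,r\rangle\le\|y\|_+\|r\|_-$. Therefore

$$
|\langle r',(D-\mathcal A)^{-1}r\rangle|\le\|r'\|_-\|r\|_- .\tag{S6}
$$

Taking $r=r'=f$ gives $I\le I_0$, that is, $k\ge k_0$.

For $r=f$ we have $I=\|y\|_+^2$. For any $v$ of zero mean,

$$
2\langle f,v\rangle=2\langle y,(D+\mathcal A)v\rangle\le I+\|(D+\mathcal A)v\|_-^2 .
$$

The cross term in the last norm vanishes by antisymmetry, so

$$
I\ge2\langle f,v\rangle-\|v\|_+^2-\|\mathcal Av\|_-^2 .\tag{S7}
$$

We try two choices of $v$.

- For $v=\Phi$, Eqs. (S4) and (S5) give $\|\mathcal Av\|_-^2=d^2w\sum_m\Omega_m^2/(2\Gamma+\kappa_m)$.
- For $v=\Phi+d\sum_m(a_m^\dagger a_m-n)$, conservation of quanta gives $\mathcal Av=0$, while $\|v\|_+^2$ increases by $d^2w\sum_m\kappa_m$.

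With the better choice, the extra term is $Npk_{\max}d^2$. This replaces $k_1$ by $k_1+k_{\max}$ in Eq. (S3). Maximizing over $\phi$ proves Eq. (11).

## III. Derivation of Eq. (6)

We construct an approximate solution of $(D-\mathcal A)u=f$ and bound its exact residual.

*The linear problem.* Let $\mathsf A=\Lambda+i\mathsf H$ and $\hat\kappa=2\Lambda(1-\mathsf P)$. Define

$$
\mathsf X=1-\mathsf P-\int_0^\infty e^{-\mathsf A^\dagger t}\,\hat\kappa\,e^{-\mathsf At}\,dt .
$$

Evaluating $\mathsf A^\dagger\mathsf X+\mathsf{XA}$ gives

$$
\{\Lambda,\mathsf X\}-i[\mathsf H,\mathsf X]=i[\mathsf H,\mathsf P].\tag{S8}
$$

Let $\psi(t)$ be column $j$ of $e^{-\mathsf At}$. Then $\mathsf X_{jj}=-\eta_j$, where $\eta_j=\int\sum_m\kappa_m|\psi_m|^2dt$. Parseval's theorem gives $\mathcal G=2\Gamma\sum_j\eta_j$. The $jj$ element of Eq. (S8), and its trace against $\mathsf X$, give

$$
i[\mathsf H,\mathsf X]_{jj}=-2\Gamma\eta_j,\qquad 2\Gamma\,{\rm Tr}\,\mathsf{PX}^2\le2\,{\rm Tr}\,\Lambda\mathsf X^2=\mathcal G .\tag{S9}
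$$

The decay of $\|\psi\|^2$ implies $\eta_j\le1-2\Gamma\int|\psi_j|^2dt$. By the equation of motion for $|\psi_j|^2$, the right side is at most $2\int|\psi_j|\,|\sum_m\mathsf H_{jm}\psi_m|\,dt$. The Cauchy–Schwarz inequality bounds this by $2(zg^2\tau_c\eta_j/2\Gamma)^{1/2}$. With $\gamma_c=4g^2\tau_c$, Eq. (S1) and $z\le1/2$, we obtain

$$
\frac{\gamma_c}{2\Gamma}\le\frac{1-x}{1+x}\,\varepsilon,\qquad\eta_j\le\frac{z\gamma_c}{2\Gamma}\le\frac\varepsilon2,\qquad\eta_j\le1 .\tag{S10}
$$

*The residual.* Define $Z_j=[\sigma_j,\sigma_j^\dagger]$, $\delta Z_j=Z_j-z$ and $B_j=\sum_mg_{jm}a_m$. The exact commutators are

$$
[H_{\rm r},a_m]=-(\mathsf Hc)_m,\qquad[H_{\rm r},b_j]=-(\mathsf Hc)_j-\delta Z_jB_j/\sqrt z .
$$

Let $\hat\eta$ be diagonal with entries $\eta_j$ on the molecular indices and zero elsewhere. Put $C_j=((\mathsf X+\hat\eta)c)_j$, which does not contain $b_j$. Up to a constant, $\mathcal Y[\mathsf X]=c^\dagger(\mathsf X+\hat\eta)c$. The product rule gives

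$$
\mathcal A\mathcal Y[\mathsf X]=c^\dagger i[\mathsf H,\mathsf X+\hat\eta]c+\frac i{\sqrt z}\sum_j\delta Z_j(B_j^\dagger C_j-{\rm h.c.}).
$$

The matrix commutator is traceless. The first term is therefore $\mathcal Y[i[\mathsf H,\mathsf X+\hat\eta]]-2\Gamma\sum_j\eta_j(b_j^\dagger b_j-n)$. In the second term, Eq. (S9) gives $i\langle B_j^\dagger C_j-{\rm h.c.}\rangle=2\Gamma\eta_jn/\sqrt z$. Separating this mean yields

$$
\mathcal A\mathcal Y[\mathsf X]=\mathcal Y\big[i[\mathsf H,\mathsf X+\hat\eta]\big]-2\Gamma\sum_j\eta_je_j+\mathcal N,\tag{S11}
$$

where

$$
e_j=\frac{\sigma_j^\dagger\sigma_j-nZ_j}{z},\qquad
\mathcal N=\frac i{\sqrt z}\sum_j\delta Z_j\big(B_j^\dagger C_j-\langle B_j^\dagger C_j\rangle-{\rm h.c.}\big).
$$

For diagonal $\phi$, direct evaluation gives $\langle e_j,\phi_j\rangle=w(\phi_{L'}-\phi_L)$. Equation (S3) then implies $\|e_j\|_-^2=w^2/(pk_1)$.

Now let $\Phi$ be the cavity-free solution, so that $D\Phi=f$ and $d=1/(2k_1)$. Take $u=\Phi+d\,\mathcal Y[\mathsf X]$. Equations (S4), (S5), (S8) and (S11) give

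$$
r\equiv f-(D-\mathcal A)u=d\Big(-2\Gamma\sum_j\eta_je_j+\mathcal Y\big[i[\mathsf H,\hat\eta]\big]+\mathcal N\Big).\tag{S12}
$$

*The size of the residual.* Because $\rho$ is a diagonal product state, the three terms lie in mutually orthogonal subspaces that $D$ preserves. The same holds for the summands of $\mathcal N$, since only summand $j$ has a diagonal factor of zero mean on molecule $j$. By Eq. (S10), the first two terms satisfy

$$
\Big\|2\Gamma\sum_j\eta_je_j\Big\|_-^2\le\frac{z\gamma_c\,\mathcal G\,w^2}{pk_1}=\varepsilon w\mathcal G,
$$

$$
\big\|\mathcal Y[i[\mathsf H,\hat\eta]]\big\|_-^2=w\sum_{jm}\frac{2zg_{jm}^2\eta_j^2}{\Gamma+\kappa_m/2}\le wz\gamma_c\sum_j\eta_j\le\frac\varepsilon2w\mathcal G .
$$

In summand $j$ of $\mathcal N$, split the bracket according to whether $C_j$ contributes a mode or a molecule.

- The mode part has squared norm at most $4wg^2\sum_m|\mathsf X_{jm}|^2$, and $D\ge1/\tau_c$ on its subspace.
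- The molecular part has squared norm at most $2wg^2\sum_{i\ne j}|\mathsf X_{ji}|^2$, because $a_m^\dagger b_i$ is orthogonal to its adjoint. On its subspace $D\ge1/(2\tau_c)$.

Using $\langle\delta Z_j^2\rangle/z\le(1+x)/(1-x)$ with Eqs. (S9) and (S10),

$$
\|\mathcal N\|_-^2\le\frac{1+x}{1-x}\,w\gamma_c\,{\rm Tr}\,\mathsf{PX}^2\le\varepsilon w\mathcal G .
$$

Altogether, $\|r\|_-^2\le\frac52\varepsilon\,d^2w\mathcal G$.

*The rate constant.* Complex conjugation in the number basis fixes $D$ and $f$, and reverses the sign of $\mathcal A$. Thus $f=(D+\mathcal A)u^*+r^*$, which gives the identity

$$
I=\langle f,u\rangle+\langle u^*,r\rangle+\langle r^*,(D-\mathcal A)^{-1}r\rangle .
$$

The first term is $I_0$. By Eqs. (S4), (S9) and (S12), the second is

$$
-d^2w\mathcal G+d^2w\,{\rm Tr}\big(\mathsf X^*\,i[\mathsf H,\hat\eta]\big)=-d^2w\Big(\mathcal G+2\Gamma\sum_j\eta_j^2\Big),
$$

where $2\Gamma\sum_j\eta_j^2\le\varepsilon\mathcal G/2$. By Eq. (S6), the third has magnitude at most $\|r\|_-^2$. Therefore $I=I_0-(1+\theta)d^2w\mathcal G$ with $|\theta|\le3\varepsilon$. Substitution in Eq. (S2) proves Eq. (6).

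## IV. Single-Mode Expressions

For one mode and $\delta_j=0$, only the bright vector proportional to $(g_j)$ couples to the mode, with strength $\Omega_R/2$. Since $\sum_j\eta_j$ is a trace, it equals the escape probability $\eta$ for $\psi$ started in that vector.

Let $I_b$ and $I_c$ be the time integrals of the bright and cavity populations. Integrating the equations for these populations and their coherence from $0$ to $\infty$ gives

$$
1=2\Gamma I_b+\eta,\qquad\eta=\frac{I_c}{\tau_c}=\frac{\Omega_R^2\bar\Gamma}{2(\bar\Gamma^2+\Delta^2)}(I_b-I_c).
$$

Solving for $\mathcal G=2\Gamma\eta$,

$$
\frac1{\mathcal G}=\tau_c+\frac1{2\Gamma}+\frac{2(\bar\Gamma^2+\Delta^2)}{\Omega_R^2\bar\Gamma}.
$$

Equations (9) and (10) follow.

For one reactive molecule among harmonic spectators, the spectator bright state is a second mode with $\kappa_m=2\Gamma$. To lowest order in $g$ we have $\psi_1=e^{-\Gamma t}$. The same integration then gives $\mathcal G=2zg^2\,{\rm Re}[(\Gamma+\mathsf A')^{-1}]_{cc}$, where $\mathsf A'$ is the mode block of $\mathsf A$. At resonance,

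$$
k_{\rm VSC}=\frac{2ng^2}{\bar\Gamma+\Omega_R^2/(8\Gamma)} .
$$

For $g=\bar g$ and large $\Omega_R$, the ratio of this expression to Eq. (9) tends to $4\bar\Gamma\tau_c=2+4\Gamma\tau_c$.

## V. Thermal Fluctuations of the Cavity Field

We now use Eq. (1), with

$$
H_{\rm loss}=\frac12\sum_{m\zeta}\Big[p_{m\zeta}^2+\omega_{m\zeta}^2\big(x_{m\zeta}-c_{m\zeta}q_m/\omega_{m\zeta}^2\big)^2\Big].
$$

The baths have finitely many oscillators. No constant below depends on their number, so the bounds carry over to continuum limits.

Let $E_m=\omega_mq_m+\sum_{j\ne1}\lambda_{jm}\mu_j$ and $F=\sum_m\ell_mE_m$, where $\ell_m=\lambda_{1m}/\lambda_1$ is a unit vector. Then

$$
H=H_1+H_e+V_a+V_b,\qquad V_a=\lambda_1\mu_1F,\qquad V_b=\tfrac12\lambda_1^2\mu_1^2 .
$$

The environment $H_e$ contains the lossy cavity and the other $N-1$ molecules, fully coupled. We show that in its thermal state

$$
\langle F\rangle=0,\qquad\langle e^{\alpha F}\rangle\le e^{\alpha^2v/2},\qquad v=\frac1\beta+\frac{\beta\Omega^2}{12},\tag{S13}
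$$

for all real $\alpha$. In particular, $\langle F^2\rangle\le v$. The proof combines the coordinate shift of classical cavity transition-state theory [14] with Davies' exponential weights [15], in the manner of Gaussian domination [16].

*The centroid.* In the imaginary-time path integral, let $\bar F$ be the average of $F$ around the closed path. Translate the whole path by $q_m\to q_m+y\ell_m/\omega_m$, and move each $x_{m\zeta}$ so that $H_{\rm loss}$ is unchanged. This shifts $F$ by $y$ and leaves the components of $E$ orthogonal to $\ell$ fixed. The only term of the action that changes is $\beta\bar F^2/2$. Hence $\bar F$ is a centered Gaussian of variance $1/\beta$, independent of $F(\tau)-\bar F$. It follows that $\langle F\rangle=\langle\bar F\rangle=0$.

*The remainder.* The gradient of $F$ satisfies

$$
|\nabla F|^2=\sum_m\ell_m^2\omega_m^2+\sum_{j\ne1}\Big(\sum_m\lambda_{jm}\ell_m\Big)^2|\nabla\mu_j|^2\le\Omega^2 .
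$$

For real $a$, the Hermitian part of $e^{aF}H_ee^{-aF}$ is $H_e-a^2|\nabla F|^2/2$. Every Schatten norm obeys $\|e^{-A}\|\le\|e^{-(A+A^\dagger)/2}\|$ [17], and this matrix inequality extends to the present operators by finite-rank approximation. With $\tau=\beta/J$ and $Z_e={\rm Tr}\,e^{-\beta H_e}$,

$$
\|e^{aF}e^{-\tau H_e}e^{-aF}\|_J\le e^{\tau a^2\Omega^2/2}Z_e^{1/J}.\tag{S14}
$$

Write $F_l=F(l\tau)$, so that $F_J=F_0$. Summation by parts gives

$$
F_0-\frac1J\sum_{l=1}^JF_l=\sum_{l=1}^J\chi_l(F_l-F_{l-1}),\qquad\chi_l=\frac{l-(J+1)/2}{J},
$$

with $\tau\sum_l\chi_l^2\le\beta/12$. The average of the exponential of $\alpha$ times this sum is $Z_e^{-1}$ times the trace of a product of $J$ operators of the form (S14), with $a=\alpha\chi_l$. Hölder's inequality bounds it by $e^{\alpha^2\beta\Omega^2/24}$.

Let $J\to\infty$ using Fatou's lemma, and multiply by the independent centroid factor $e^{\alpha^2/2\beta}$. This proves Eq. (S13).

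## VI. Derivation of Eq. (14)

*Extracting the activation factor.* In this section norms and inner products are Hilbert–Schmidt. Define $\Xi=[h,e^{-\beta H/2}]$ and $\mathcal U_sY=e^{isH}Ye^{-isH}$. In the eigenbasis of $H$, with $\omega=E_a-E_b$,

$$
|\Xi_{ab}|^2=4e^{-\beta(E_a+E_b)/2}|h_{ab}|^2\sinh^2(\beta\omega/4).
$$

Equation (13) therefore reads

$$
Qk(t)=\sum_{ab}e^{-\beta(E_a+E_b)/2}|h_{ab}|^2\,\omega\sin\omega t
=\frac{4t}{\beta^2}\sum_{ab}|\Xi_{ab}|^2\,\frac{\sin\omega t}{\omega t}\Big[\frac{\beta\omega/4}{\sinh(\beta\omega/4)}\Big]^2 .
$$

The last two factors form the characteristic function of a random time $s$. It is the sum of a uniform variable on $[-t,t]$ and two logistic variables of variance $\beta^2/48$, all independent. Denoting the average over $s$ by an overline,

$$
k(t)=\frac{4t}{\beta^2Q}\,\overline{(\Xi,\mathcal U_s\Xi)},\qquad\overline{s^2}=\frac{t^2}3+\frac{\beta^2}{24},\qquad\overline{|s|}\le\frac t2+\frac\beta{\sqrt{24}} .\tag{S15}
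$$

Let the label $0$ refer to $H_0=H_1+H_e$. Then $\Xi_0=[h,e^{-\beta H_1/2}]\otimes e^{-\beta H_e/2}$. The environment cancels from $k_0(t)$, and $\|\Xi_0\|^2/(\beta Q_0)=k^\ddagger$. For a flat barrier of height $E_b$, the free-particle kernel gives $\|[h,e^{-\beta H_1/2}]\|^2=e^{-\beta E_b}/2\pi$, so $k^\ddagger$ is then the transition-state rate.

From here on we divide both $\Xi$ and $\Xi_0$ by $\|\Xi_0\|$. Put $b=\beta g_*/2\le0.1$. Since $g_*^2=\lambda_1^2\mu_{\max}^2v$ and $v\ge1/\beta$, we have $0\le V_b\le bg_*$.

*The change of $\Xi$.* By the Feynman–Kac formula, the position kernel of $\Xi$ is that of $\Xi_0$ times the average of $e^{-S_a-S_b}$ over $H_0$ paths with the given endpoints. Here $S_{a,b}=\int_0^{\beta/2}V_{a,b}\,d\tau$, so $0\le S_b\le b^2$.

Write $\Xi=\Xi_0+\Xi_1+\Xi_2$, where $\Xi_1$ comes from the path weight $-S_a$. The weight of $\Xi_2$ satisfies

$$
|e^{-S_a-S_b}-1+S_a|\le\tfrac12S_a^2e^{|S_a|}+b^2(1+|S_a|).
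$$

Distribute the endpoints with probability density $|\Xi_0|^2$. By Jensen's inequality, $\|\Xi_1\|$ and $\|\Xi_2\|$ are at most the root mean squares of their weights.

Under this distribution the environment path is half of a thermal closed path. Hence $\xi=F(\tau)/\sqrt v$ obeys $\langle e^{\alpha\xi}\rangle\le e^{\alpha^2/2}$ at each $\tau$, by Eq. (S13). Moreover, $|S_a|$ is at most $b$ times the time average of $|\xi|$. Using convexity and $y^4\le0.45\,e^{1.8y}$ for $y\ge0$,

$$
\langle S_a^2\rangle\le b^2,\qquad\langle S_a^4e^{2|S_a|}\rangle\le0.45\,b^4\langle e^{2|\xi|}\rangle\le0.9\,e^2b^4 .
$$

With $\delta\Xi=\Xi-\Xi_0$, it follows that

$$
\|\Xi_1\|\le b,\qquad\|\Xi_2\|\le2.5\,b^2,\qquad\|\delta\Xi\|\le1.25\,b .\tag{S16}
$$

*The change of the dynamics.* The environment factor of $\mathcal U^0_s\Xi_0$ is $e^{-\beta H_e/2}$ at every $s$. Only the equal-time variance of $F$ is therefore needed, however strongly the environment is coupled internally:

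$$
\|[V_a+V_b,\mathcal U_s^0\Xi_0]\|\le2g_*+bg_*\le2.1\,g_* .
$$

Duhamel's formula, applied first with $F$ truncated, gives

$$
\|(\mathcal U_s-\mathcal U_s^0)\Xi_0\|\le2.1\,g_*|s| .\tag{S17}
$$

In $(\Xi_0,(\mathcal U_s-\mathcal U_s^0)\Xi_0)$, the term of first order in $V_a$ is proportional to $\langle F\rangle$ and vanishes. The term of first order in $V_b$ is at most $bg_*|s|$. Using Eq. (S17) inside Duhamel's formula bounds the remainder, so

$$
|(\Xi_0,(\mathcal U_s-\mathcal U_s^0)\Xi_0)|\le bg_*|s|+\tfrac12(2.1\,g_*s)^2 .
$$

The overlap $(\Xi_1,\mathcal U_s^0\Xi_0)$ is also proportional to $\langle F\rangle$ and vanishes. Equations (S16) and (S17) then give

$$
|(\delta\Xi,\mathcal U_{\pm s}\Xi_0)|\le(1.25\,b)(2.1\,g_*|s|)+2.5\,b^2,\qquad|(\delta\Xi,\mathcal U_s\delta\Xi)|\le(1.25\,b)^2 .
$$

Adding the four contributions,

$$
|(\Xi,\mathcal U_s\Xi)-(\Xi_0,\mathcal U_s^0\Xi_0)|\le g_*^2\big(2.21s^2+3.13\beta|s|+1.65\beta^2\big).
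$$

By Eq. (S15), the average of the right side is at most $g_*^2(0.74t^2+1.57\beta t+2.39\beta^2)$.

*The partition function.* The ratio $Q/Q_0$ is the average of $\exp[-\int_0^\beta(V_a+V_b)\,d\tau]$ over closed $H_0$ paths that start on the reactant side. Jensen's inequality and $\langle F\rangle=0$ give $Q/Q_0\ge e^{-\beta^2g_*^2/2}$.

For the upper bound, drop $V_b$, fix the path of molecule 1, and apply Jensen's inequality to the $\tau$ integral. Equation (S13) gives $Q/Q_0\le e^{\beta^2g_*^2/2}$. Thus $|Q_0/Q-1|\le0.51\beta^2g_*^2\le0.021$.

Since $|(\Xi_0,\mathcal U_s^0\Xi_0)|\le1$, Eq. (S15) yields

$$
|k(t)-k_0(t)|\le\frac{4t}\beta\,k^\ddagger g_*^2\Big[1.021\,\big(0.74t^2+1.57\beta t+2.39\beta^2\big)+0.51\beta^2\Big].
$$

The bracket is smaller than $(t+2\beta)^2$, which proves Eq. (14).
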